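\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}\newcommand{\cP}{\mathcal P}\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}
\newcommand{\CW}{\widetilde{CH}{}}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Spec}{Spec}
\newtheorem{lemma}{Lemma}
\newtheorem*{propA}{Proposition A}\newtheorem*{propB}{Proposition B}
\newtheorem*{propC}{Proposition C}\newtheorem*{theorem}{Theorem}
\newtheorem*{question}{Question}

\title[Chow--Witt ring of the Hilbert scheme]{On the Chow--Witt ring and the real cohomology ring of the Hilbert scheme of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
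Vasserot, and Lehn and Sorger, identified the cohomology ring of the Hilbert scheme of $n$ points of $\C^2$, which is its Chow ring, with the graded centre of the group ring of $S_n$. We refine this to a description of the Chow--Witt ring over $\R$, with integer coefficients and for both twists. To do so we determine the integral cohomology ring of the manifold of real points. All its torsion is killed by $2$. Rationally it is the cohomology of the graded algebra of $S_n$-endomorphisms of the matching complex, compatibly with Vasserot's isomorphism. The theorem is stated in D.1.
\end{abstract}
\maketitle

\section*{A. Background and notation}

\subsection*{A.1}
Let $X_n$ be the Hilbert scheme of $n$ points on $\Spec\R[x,y]$, and put $Y_n=X_n(\R)$. A point of $Y_n$ is a subscheme $Z\subset\C^2$ of length $n$ stable under conjugation. The manifold $Y_n$ has dimension $2n$ and is oriented by the symplectic form coming from $dx\wedge dy$. Let $\Z^+=\Z$, and let $\Z^-$ be the orientation system of the tautological bundle $\cO_Z$. Likewise $\CW^*(X_n)^+$ is the Chow--Witt ring, and $\CW^*(X_n)^-$ is its twist by $\det\cO_Z$, which generates the Picard group. Put
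$$\cP_n=H_*(X_n(\C),\Z),\qquad \cH_n^\pm=H_*(Y_n,\Z^\pm)/\text{torsion}.$$
Dropping the index $n$ means summing over $n\ge0$.

Homotheties show that requiring the support to lie in a convex open set (with a real point, in the case of $Y_n$) does not change the weak homotopy type of $X_n(\C)$ or $Y_n$. So the union of a subscheme of $\{\operatorname{Re}y<0\}$ and a subscheme of $\{\operatorname{Re}y>0\}$ makes $\cP$ and $\cH^+$ graded commutative rings. With the coproduct $\Delta$ dual to the cup product, they are bialgebras.

\subsection*{A.2}
For $\sigma\in S_n$, let $|\sigma|$ be $n$ minus the number of cycles. This function filters the centre $Z_n$ of $\Z[S_n]$. Call a factorization $\gamma=\sigma\tau$ \emph{minimal} if $|\gamma|=|\sigma|+|\tau|$. Then $\sigma$ and $\tau$ preserve each cycle of $\gamma$.

The ring isomorphism $H^{2*}(X_n(\C))\simeq\Gr_*Z_n$ is due to Vasserot \cite{V} over $\C$ and to Lehn and Sorger \cite{LS} over $\Z$. Vasserot's conjectural extension to other symplectic resolutions was proved by Ginzburg and Kaledin \cite{GK}; see \cite{BS} for an equivariant version. These results concern complex points. Real Hilbert squares are studied modulo $2$ in \cite{KR}, and fixed loci of holomorphic involutions in \cite{Ba}.

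We use the isomorphism in dual form. Let $p_k$ be the fundamental class of the punctual Hilbert scheme of length $k$, which has complex dimension $k-1$. Then $\cP=\Z[p_1,p_2,\dots]$. After multiplying the isomorphism of \cite{LS} by $(-1)^j$ in degree $2j$, the monomials $p_\lambda$ are the basis dual to the class sums. Hence $\Delta p_k=\sum p_\sigma\otimes p_\tau$, summed over the minimal factorizations of a $k$-cycle, where $p_\sigma$ is indexed by the cycle type.

These factorizations are the edge-rooted bicoloured plane trees with $k$ edges \cite{GJ}: the black vertices are the cycles of $\sigma$, and the white ones those of $\tau$. Write $p(z)=\sum p_kz^k$, and similarly for other sequences. One or two primes will denote the first or second tensor factor, never a derivative. The branches at a black or a white vertex are counted by series $\omega'$ and $\omega''$, and
\begin{equation}\label{tree}
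\omega'=z\,\frac{p''(\omega'')}{\omega''},\qquad
\omega''=z\,\frac{p'(\omega')}{\omega'},\qquad
\Delta p(z)=p'(\omega')=\frac{\omega'\omega''}{z}.
\end{equation}

\subsection*{A.3}
Use the lexicographic order with $x>y$. For a partition $\lambda$ of $n$, let $X_\lambda\subset X_n$ be the locus where the standard monomials are the $x^jy^{i-1}$ with $j<\lambda_i$. On $X_\lambda$ the minimal polynomial of $y\in\cO_Z$ has degree $l(\lambda)$, the number of parts. So $\bigcup_{l(\lambda)\le L}X_\lambda$ is closed.

\begin{propA}
(i) The scheme $X_n$ has a filtration by closed subsets whose successive differences are the $X_\lambda$, and $X_\lambda\simeq\mathbb A^{n+l(\lambda)}$.

(ii) A subscheme lying on distinct horizontal lines, with lengths $\lambda_1,\lambda_2,\dots$ on them, belongs to $X_\lambda$. The classes $[\overline X_\lambda]$ are dual to the $p_\lambda$.

(iii) The cycle maps give ring isomorphisms $CH^*(X_n)\simeq\Gr Z_n$ and $CH^*(X_n)/2\simeq H^*(Y_n,\F_2)$, and multiplicative isomorphisms
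$$\CW^*(X_n)^\pm\simeq H^*(Y_n,\Z^\pm)\times_{H^*(Y_n,\F_2)}CH^*(X_n).$$
\end{propA}

\begin{proof}
For (i) see \cite{ES} and \cite[Corollary 3.1]{CV}.

For (ii), let $Z$ be cut out on the line $y=y_i$ by $P_i(x)$. By interpolation there is $F$, monic of degree $j$ in $x$, such that $P_i$ divides $F(x,y_i)$ whenever $\lambda_i\le j$. Then $F\prod_{\lambda_i>j}(y-y_i)$ vanishes on $Z$, and these polynomials have the required leading terms. A product of punctual Hilbert schemes placed on $l(\lambda)$ distinct horizontal lines represents $p_\lambda$. It meets $\bigcup_{l(\mu)\le l(\lambda)}X_\mu$ only at the point where every factor is horizontal. The intersection is transverse: in the chart $\{P(x)=0,\ y=Q(x)\}$ of a factor, the horizontal locus is given by $Q$ constant, and the other coefficients of $Q$ are coordinates on the punctual scheme.

Part (iii) follows from (i) and A.2. Indeed, for a smooth cellular real variety the Chow ring is torsion-free and equals the cohomology of the complex points, and its reduction is the mod $2$ cohomology of the real points \cite{BH}. Its twisted $\mathbf I$-cohomology ring is the twisted integral cohomology ring of the real points \cite[\S5]{HWXZ}. Finally, when the Chow ring has no $2$-torsion, the Chow--Witt ring is the fibre product of $\mathbf I$-cohomology and $CH^*$ over $CH^*/2$ \cite[Proposition 2.11]{HW}.
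\end{proof}

\section*{B. Integral homology of $Y_n$}

\subsection*{B.1}
Let $W_L=\bigcup_{l(\lambda)=L}X_\lambda(\R)$. By Proposition A, $H^*_c(W_L,\Z^\pm)$ is a free abelian group $B^\pm(n,L)$ in degree $n+L$, filtered with one quotient $\Z$ for each cell. The connecting maps $\partial:B^\pm(n,L)\to B^\pm(n,L+1)$ form a complex which computes
$$H_c^{n+L}(Y_n,\Z^\pm)=H_{n-L}(Y_n,\Z^\pm).$$
Its dual computes $H^*(Y_n,\Z^\pm)$. Suppose a cycle of dimension $n-L$ avoids $W_{L'}$ for $L'<L$ and meets $W_L$ transversally at manifold points. Then it is represented by the signed sum of the local generators at those points. Put $B^\pm=\bigoplus B^\pm(n,L)$.

Let $U(k_1,\dots,k_L)\simeq\R^{n+L}$ be the open subset of $W_L$ of subschemes lying on real lines $y_1<\dots<y_L$, with lengths $k_i$. It contains the chamber where the $n$ points are real and distinct. There we number the points line by line, from left to right. This trivializes $\Z^-$ and gives the orientation $dy_1\cdots dy_L\,dx_1\cdots dx_n$. Sending the word $q_{k_1}\cdots q_{k_L}$ to the class of $U(k_1,\dots,k_L)$ defines a linear map from the free ring $T=\Z\langle q_1,q_2,\dots\rangle$ to $B^\pm$.

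The chambers are the Fox--Neuwirth cells of the configuration space of $\R^2$, which is open in $Y_n$. So $T\to B^\pm$ is a chain map for the differential of Fuks and Vainshtein \cite{F,Va}:
$$\partial q_k=\sum_{0<a<k}\binom ka_{\!\varsigma}q_aq_{k-a},\qquad
\partial(q_k\gamma)=(\partial q_k)\gamma-q_k\,\partial\gamma .$$
Here $\varsigma=-1$ for $B^+$ and $\varsigma=1$ for $B^-$. The Gaussian binomial counts shuffles with or without their signs.

Adjoin a letter $q_0$ and put, for $j\ge0$ and $m\ge1$,
$$\rho_{j,m}=\sum_{a=0}^m\varsigma^{ja}\binom ma_{\!\varsigma}q_{j+a}\,q_{j+m-a}.$$
If $q_aq_b$ is written $t_1^at_2^b$ with $t_2t_1=\varsigma t_1t_2$, then $\rho_{j,m}=t_1^jt_2^j(t_1+t_2)^m$.

Take $\varsigma=-1$ and put $e_a=q_{2a}$, $f_a=q_{2a+1}$. For $P=\sum c_{ab}u_1^au_2^b$ write $P[ef]=\sum c_{ab}e_af_b$, and similarly for any string of letters $e,f$. Setting $u_i=t_i^2$ shows that the $\rho_{j,m}$ span the same group as
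\begin{equation}\label{rel}
\begin{gathered}
(u_1+u_2)S[ee],\qquad (u_1+u_2)S[ff],\\
S[fe]+S[ef],\qquad u_2S[fe]-u_1S[ef],
\end{gathered}
\end{equation}
where $S$ runs over the symmetric polynomials. Restricting to $j\ge1$ means that $u_1u_2$ divides $S$ in the first and third families. The first family is equivalent to the relations
\begin{equation}\label{cliff}
e_ae_b+e_be_a=\begin{cases}2(-1)^{(b-a)/2}\,e_{(a+b)/2}^2&\text{if $a+b$ is even,}\\0&\text{if $a+b$ is odd,}\end{cases}
\end{equation}
and the second to the same relations for the $f_a$. Call a word \emph{sorted} if the $e$'s precede the $f$'s and the indices weakly decrease in each group.

\begin{lemma}\label{pres}
The map $T\to B^\pm$ is surjective, and its kernel is the ideal generated by the $\rho_{j,m}$ with $j,m\ge1$. The sorted words are a basis of $B^+$. The substitution $q_a\mapsto e_a$ identifies $B^-$ with the differential subring $E\subset B^+$ generated by the $e_a$.
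\end{lemma}

\begin{proof}
By Proposition A(ii), $U(k_1,\dots,k_L)$ is open in the cell whose parts are the $k_i$. So any set of words containing exactly one ordering of each partition maps to a basis.

Consider $Z\in W_L$ of the following form. On one horizontal line it has $j\ge1$ real vertical double points, followed by $m\ge1$ real simple points. The other points are real, simple, and lie on $L-2$ other lines. Near $Z$ in $W_L$, the special line corresponds to a factor $(y-c)^2-s$ of the minimal polynomial of $y$. The double points deform to $\{(y-c)^2=s,\ x=\alpha_i+\beta_i(y-c)\}$, and the $m$ simple points have ordinates $c\pm\sqrt s$. So $W_L$ is locally a union of $2^m$ half-spaces glued along the wall $s=0$. Orient them all by the coordinates of the wall and $\sqrt s$. The sum of their classes is the coboundary of the wall, hence is zero in $B^\pm$.

Each open half-space lies in a chamber. If $a$ simple points go to the lower line, compare the orientation just chosen with that of the chamber. Up to a constant, they differ by the sign of the shuffle of the simple points, times $(-1)^{ja}$ for moving $a$ lower points past $j$ upper ones. The trivializations of $\Z^-$ differ by the same sign. Thus $\gamma_1\rho_{j,m}\gamma_2$ maps to zero for all words $\gamma_1,\gamma_2$.

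Now let $\varsigma=-1$. A multiple of $u_2$ has the form $u_2S_1+u_1u_2S_2$ with $S_1,S_2$ symmetric. So \eqref{rel} moves every $e$ to the left of every $f$. Then \eqref{cliff} sorts each group, by induction on the sum of the squares of the indices. Hence the sorted words span the quotient of $T$ by our ideal, and this quotient is $B^+$. For $\varsigma=1$ the relations and the differential of the $q_a$ are those of the $e_a$, and the same argument applies.
\end{proof}

\subsection*{B.2}
Let $\widehat B$ be the ring generated by $q_0,q_1,\dots$ with all the relations \eqref{rel}. It is spanned by sorted words. They are independent, because $q_k\mapsto q_{k+2}$ defines a homomorphism $\widehat B\to B^+$. In particular $B^+\subset\widehat B$. The relation $\rho_{0,k}=0$ says that $\partial q_k=-e_0q_k-q_ke_0$. Hence, for a word $\gamma$ of length $L$,
\begin{equation}\label{inner}
\partial\gamma=-e_0\gamma+(-1)^L\gamma e_0 .
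\end{equation}
Let $s_i$ exchange $u_i$ and $u_{i+1}$, and put $\Theta_i=\frac{u_i+u_{i+1}}{u_i-u_{i+1}}(1-s_i)$. The last two families in \eqref{rel} say that
\begin{equation}\label{swap}
P[fe]=-\bigl((1+\Theta_1)P\bigr)[ef]
\end{equation}
for every $P$. These are Hecke-type straightening rules, as for the $q$-wedges of \cite{KMS}. From \eqref{cliff}, \eqref{inner} and \eqref{swap} we get
\begin{equation}\label{diff}
\partial e_{2a+1}=0,\qquad \partial e_{2a}=-2(-1)^ae_a^2,\qquad \partial f_a=2\sum_{i=1}^ae_if_{a-i}.
\end{equation}
So $\partial/2$ is a differential on $B^\pm$.

\begin{lemma}\label{E}
The homology of $(E,\partial/2)$ is free on the words $e_{k_1}\cdots e_{k_b}$ with $k_1>\dots>k_b$ all odd.
\end{lemma}

\begin{proof}
By \eqref{cliff}, the commutator $[e_a^2,e_b]=[e_a,e_ae_b+e_be_a]$ is $0$ or $\pm2[e_{(a+b)/2}^2,e_a]$. By induction on $|a-b|$ the squares $e_a^2$ are central. They are cycles, and $E$ is free over the polynomial ring $\Z[e_1^2,e_2^2,\dots]$ on the square-free sorted words. By \eqref{diff}, the complex is the tensor product of the Koszul complex of the $e_a^2$ with the span of the stated words.
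\end{proof}

\subsection*{B.3}
Let $B_{b,\ell}\subset\widehat B_{b,\ell}$ be the parts of $B^+\subset\widehat B$ with $b$ letters $e$ and $\ell$ letters $f$. Put $L=b+\ell$ and $(v_1,\dots,v_L)=(w_1,\dots,w_b,z_1,\dots,z_\ell)$. Let $F_{b,\ell}$ be the group of integral polynomials which are symmetric in the $w_i$, symmetric in the $z_i$, and divisible by $w_1\cdots w_b$. For any polynomials $P(u)$ and $G(v)$ put
$$(P\,|\,G)=\text{constant term of }P(v^{-1})\,G(v)\,\Omega,\qquad \Omega=\prod_{i<j}\frac{1-v_j/v_i}{1+v_j/v_i},$$
expanded in the $v_j/v_i$ with $i<j$. This is the Hall--Littlewood kernel at $t=-1$ \cite[Chapter III]{M}. Define integral polynomials $g_k$ by
$$\prod_j\frac{1-v_jt}{1+v_jt}=1+2\sum_{k\ge1}g_k(v)t^k.$$

\begin{lemma}\label{dual}
The rule $(P[e^bf^\ell]\,|\,G)=(P\,|\,G)$ identifies $F_{b,\ell}$ with the graded dual of $B_{b,\ell}$. The transpose of $\partial$ is $-2d$, where $d:F_{b+1,\ell}\to F_{b,\ell}$ is
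$$d\Bigl(\sum_{k\ge1}v_0^k\,G_k(v_1,\dots,v_L)\Bigr)=\sum_{k\ge1}g_k(v_1,\dots,v_L)\,G_k .$$
\end{lemma}

\begin{proof}
Let $\Omega_i$ be $\Omega$ without its factor $(i,i+1)$. It is $s_i$-invariant. If $S$ and $G$ are $s_i$-invariant, then $((u_i+u_{i+1})S\,|\,G)=0$, as the constant term of an antisymmetric series. Since the sorted words are a basis, the only relations among the $P[e^bf^\ell]$ come from the first two families in \eqref{rel}. So the pairing is defined on $\widehat B_{b,\ell}\times F_{b,\ell}$. The monomials of $\Omega-1$ lower exponents in the dominance order. Hence the matrix of the pairing between the sorted words of $B_{b,\ell}$ and the products of monomial symmetric functions is unitriangular.

For arbitrary $P$ and $G$, both $(\Theta_iP\,|\,G)$ and $-(P\,|\,\Theta_iG)$ equal the constant term of $-P(v^{-1})(G-s_iG)\Omega_i$. So the adjoint of $1+\Theta_i$ is $1-\Theta_i$. At $v_{i+1}=0$ we have $(1-\Theta_i)G=s_iG$. Thus $1-\Theta_i$ takes multiples of $v_i$ to multiples of $v_{i+1}$.

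Let $\gamma=P[e^bf^\ell]$ and $G\in F_{b+1,\ell}$. By \eqref{swap},
$$(\gamma e_0\,|\,G)=(-1)^\ell\bigl(P\,\big|\,(1-\Theta_L)\cdots(1-\Theta_{b+1})G\bigr).$$
This is zero: the second argument is divisible by $v_{L+1}$, the first does not involve $u_{L+1}$, and $\Omega$ has no negative power of $v_{L+1}$. So $(\partial\gamma\,|\,G)=-(e_0\gamma\,|\,G)$ by \eqref{inner}. Taking the constant term in the first variable gives $-2(\gamma\,|\,dG)$.
\end{proof}

\subsection*{B.4}
Let $\Lambda$ be the ring of symmetric polynomials in $z_1,\dots,z_\ell$, and let $\varepsilon_k$ be the elementary ones. Let $K_{b,\ell}$ be the group of polynomials $A(w;z)$ which are symmetric in the $z_i$, antisymmetric in the $w_i$, and odd in each $w_i$. Given $\chi_k\in\Lambda$ of degree $k$ for each odd $k$, the map $\sum w_1^kA_k\mapsto\sum\chi_kA_k$ makes $K_{\bullet,\ell}$ the Koszul complex of $(\chi_1,\chi_3,\dots)$.

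Write $\ell=2m+h$ with $h\in\{0,1\}$. Let $\bar A(w;t)$ be obtained from $A$ by substituting $z=(t_1,-t_1,\dots,t_m,-t_m)$, followed by a $0$ if $h=1$. Thus $\bar\Lambda=\Lambda/(\varepsilon_1,\varepsilon_3,\dots)$ is the ring of symmetric polynomials in the $t_i^2$.

\begin{lemma}\label{koszul}
Work over $\Z$ or $\Q$. Suppose that $\varepsilon_k=\sum_{j\le k}c_{kj}\chi_j$ for all odd $k$, with $c_{kj}\in\Lambda$ homogeneous and $c_{kk}$ invertible. Put $\theta_k=\sum_jc_{kj}w^j$. Then $A\mapsto\bar A$ identifies the Koszul homology with the exterior algebra over $\bar\Lambda$ on the $\bar\theta_k$ with $k>\ell$. This is a direct summand of $\bar K_{\bullet,\ell}$.
\end{lemma}

\begin{proof}
The $\theta_k$ are a $\Lambda$-basis of $K_{1,\ell}$, and the differential of $\theta_k$ is $\varepsilon_k$. The $\varepsilon_k$ with $k\le\ell$ form a regular sequence, and the others are zero.
\end{proof}

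\begin{lemma}\label{coh}
The cohomology of $(F_{\bullet,\ell},d)$ in degree $b$ is isomorphic to the direct summand of $\bar K_{b,\ell}$ formed by the polynomials $\bar A$ divisible by $\prod_{i,j}(w_j^2-t_i^2)\prod_jw_j^{2h+1}$. The value of the class $\bar A$ on
\begin{equation}\label{word}
(-1)^{a_1+\dots+a_m}\,e_{k_1}\cdots e_{k_b}\,f_{a_1}^2\cdots f_{a_m}^2\,f_0^h\qquad(k_j\text{ odd})
\end{equation}
is its coefficient of $\prod w_j^{k_j}\prod t_i^{2a_i}$. (These words are cycles, by Lemma \ref{cycles} below.)
\end{lemma}

\begin{proof}
Take $\chi_k=g_k(z)$, and put
$$\Psi A=A\prod_{i<j}\frac{w_i+w_j}{w_i-w_j}.$$
The new factor cancels the part of $\Omega$ involving only the $w_i$. So $\Psi:K_{\bullet,\ell}\to F_{\bullet,\ell}$ is a chain map. For $\ell=0$ it is a quasi-isomorphism by Lemma \ref{E}, because $(u^\alpha\,|\,\Psi A)$ is the coefficient of $w^\alpha$ in $A$. For general $\ell$, filter by the degree in $z$. The filtration is finite in each total degree, and the associated graded map is the case $\ell=0$ tensored with $\Lambda$. So $\Psi$ is always a quasi-isomorphism.

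Split $\varepsilon(t)=\prod(1+z_it)$ into its even and odd parts. The definition of the $g_k$ gives
$$\varepsilon^{\rm odd}=-\Bigl(\varepsilon^{\rm ev}-\frac{(\varepsilon^{\rm odd})^2}{\varepsilon^{\rm ev}}\Bigr)\sum_{k\text{ odd}}g_k(z)t^k.$$
So Lemma \ref{koszul} applies over $\Z$, with $\bar\theta_k=-w^{k-2m}\prod_i(w^2-t_i^2)$ for $k>\ell$. This proves the first claim.

A symmetric Laurent polynomial $G(z_1,z_2)$ of degree $2a$ has the form $c(z_1z_2)^a+(z_1+z_2)S$, with $S$ symmetric and $c=(-1)^aG(1,-1)$. The coefficient of $(z_1z_2)^a$ in $G\cdot\frac{z_1-z_2}{z_1+z_2}$ is then $c$. So pairing with $(-1)^af_a^2$ amounts to substituting $(t,-t)$ for the two corresponding variables and taking the coefficient of $t^{2a}$. Under this substitution the other factors of $\Omega$ involving these variables cancel. Pairing with the final $f_0$ sets $z_\ell=0$. This proves the second claim.
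\end{proof}

\subsection*{B.5}
For $Z\in X_k(\C)$ supported near the origin, let $Z_\theta$ be its translate by $\sqrt{-1}\,(\cos\theta,\sin\theta)$. Put $\nu(\theta,Z)=Z_\theta\sqcup\overline{Z_\theta}\in Y_{2k}$. Define $\nu_0,\nu_1:\cP\to\cH^+$ by
$$\nu_0\gamma=\nu_*([\text{point}]\times\gamma),\qquad \nu_1\gamma=\nu_*([S^1]\times\gamma).$$
Since $\nu(\theta,\cdot)$ respects disjoint unions, $\nu_0$ is a map of bialgebras and $\nu_1$ is a derivation along $\nu_0$. Moreover $\Delta\nu_1=(\nu_1\otimes\nu_0+\nu_0\otimes\nu_1)\Delta$.

We have $\nu(\theta+\pi,\bar Z)=\nu(\theta,Z)$, and conjugation multiplies $p_k$ by $(-1)^{k-1}$. So $\nu_0p_k=\nu_1p_k=0$ for even $k$. For odd $k$ put
$$r_k=\nu_0p_k,\qquad \eta_k=\tfrac12\nu_1p_k .$$
These are classes on $Y_{2k}$ of degrees $2k-2$ and $2k-1$. Let $o$ be the class of a point of $Y_1$, so that $r_1=o^2$.

\begin{lemma}\label{cycles}
The monomial $\eta_{k_1}\cdots\eta_{k_b}\,r_{2a_1+1}\cdots r_{2a_m+1}\,o^h$ is represented by \eqref{word}, up to a sign depending only on $n$, $b$ and $\ell$. In particular $\eta_k$ is integral.
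\end{lemma}

\begin{proof}
Let $k=2a+1$. Near $Z\sqcup\bar Z$ with $Z$ horizontal, the chart $Z=\{P(x)=0,\ y=Q(x)\}$ of $X_k(\C)$ is a chart of $Y_{2k}$. The orientation of $Y_{2k}$ is the complex one, since its symplectic form is twice the real part of a holomorphic symplectic form.

The cycle $\nu_1p_k$ meets $W_1$, given by $Q$ a real constant, exactly where $\sin\theta=0$ and $Z$ is horizontal. Both intersections are transverse, and they have the same sign because $k$ is odd. To find this sign, orient the real monic polynomials by their increasing roots. The Jacobian of the multiplication of $k$ monic quadratics is, up to a fixed sign, the product of their pairwise resultants. These are positive both for consecutive pairs of real roots and for distinct non-real roots. So the orientation of $U(2k)$ differs from $dy$ times the complex orientation in $P$ by the $k$-th power of a fixed sign. Therefore $\nu_1p_k=\pm2e_k$, with an intersection sign independent of $k$.

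Represent $r_k$ at $\theta=\pi/2$. It avoids $W_1$. It meets $W_2$, given locally by $Q$ a complex constant, once and positively for the complex orientations. The intersection point lies in the open subset $\R^{2k+2}$ of $W_2$ formed by the subschemes
$$(y-c)^2=s,\qquad P_0(x)+(y-c)P_1(x)=0,$$
with $P_0$ monic of degree $k$ and $\deg P_1<k$. The half $s>0$ is $U(k,k)$, and its orientation is $dc\,ds\,dP_0\,dP_1$. For $s=-t^2$ with $t>0$, the complex coordinates are $c+t\sqrt{-1}$ and $P_0+t\sqrt{-1}\,P_1$. Their orientation is $-(-1)^{k(k-1)/2}dc\,ds\,dP_0\,dP_1$. So the local contribution of $r_k$ is $-(-1)^af_a^2$.

For a product, place the factors in disjoint strips. The degree of the minimal polynomial of $y$ is additive, so the intersection points are the products of those just found. The signs from reordering coordinates depend only on parities of dimensions, and these do not depend on the $k_j$ or the $a_i$.
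\end{proof}

\subsection*{B.6}
By Lemmas \ref{pres} and \ref{E}, $\cH_n^-$ has a basis of words $q_\lambda$, where $\lambda$ runs over the partitions of $n$ into distinct odd parts. The degree of $q_\lambda$ is the even number $n-l(\lambda)$.

\begin{lemma}\label{tw}
The product of a class in $H^*(Y_n,\Q^-)$ with a class of positive degree in $H^*(Y_n,\Q^\pm)$ is zero.
\end{lemma}

\begin{proof}
It suffices to span $H^*(Y_n,\Q^-)$ by classes of closed contractible submanifolds, and to apply the projection formula. We use hyperk\"ahler rotation; compare \cite{CN}. By \cite[Chapter 3]{N}, $X_n(\C)$ is the quotient by $U(n)$ of the triples $(B_1,B_2,v)$ with
$$[B_1,B_2]=0,\qquad [B_1,B_1^*]+[B_2,B_2^*]+vv^*=1.$$
In another complex structure this quotient is the Calogero--Moser space $\{[M,N]+vv^\vee=1\}/GL_n$. It is smooth and affine, and the action of $GL_n$ is free \cite[\S\S1, 8]{W}. The change of variables is $v^\vee=v^*$ and
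$$\sqrt2\,M=B_1+B_1^*+\sqrt{-1}\,(B_2+B_2^*),\qquad \sqrt2\,N=B_1^*-B_1+\sqrt{-1}\,(B_2-B_2^*).$$
Conjugation becomes the algebraic involution which sends $(M,N)$ to $(M^T,-N^T)$ and exchanges $v$ and $v^\vee$ by transposition. Rotations of $\R^2$ act by $(tM,t^{-1}N)$. Thus $Y_n$ is a smooth complex affine variety of dimension $n$ with a $\C^\times$-action.

The fixed points are the monomial ideals in $x\pm\sqrt{-1}\,y$ with self-conjugate diagram $\lambda$. At such a point $V=\cO_Z\otimes\C$ has character $\sum_{s\in\lambda}t^{c(s)}$, where $c(s)$ is the content. The involution gives $V$ a nondegenerate bilinear form, which is symmetric and invariant because the action of $GL_n$ is free. Taking invariants of the involution in the tangent complex gives
$$T_\lambda Y_n=t\,S^2V+t^{-1}{\textstyle\bigwedge^2}V+V-S^2V-{\textstyle\bigwedge^2}V.$$
Hence $T_\lambda Y_n-T_\lambda^*Y_n=(t-t^{-1})\sum_st^{2c(s)}$. So the positive weights outnumber the negative ones by the number $d_\lambda$ of diagonal boxes. The attracting cell of $\lambda$ is therefore an affine space of real codimension $n-d_\lambda$. It is closed, since the variety is affine and has finitely many fixed points.

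These cells have classes in $H^*_{S^1}(Y_n,\Q^-)$. Restriction to the fixed points shows that they are independent over $H^*_{S^1}(\text{point})$. This module is free, because $H^*(Y_n,\Q^-)$ is even. Its generators have the same degrees $n-d_\lambda$, by the bijection which sends $\lambda$ to its diagonal hook lengths. So the transition determinant is a nonzero constant, and the cells give a basis. They remain a basis of $H^*(Y_n,\Q^-)$.
\end{proof}

\begin{propB}
(i) The homology of $(B^\pm,\partial/2)$ is free. All torsion in $H^*(Y_n,\Z^\pm)$ is killed by $2$.

(ii) The ring $\cH^+$ is the quotient of $\Z[o,r_1,r_3,\dots]\otimes\bigwedge(\eta_1,\eta_3,\dots)$ by the relations
$$r_1=o^2,\qquad o\,\eta_1=0,\qquad r(z)\,\eta(z)=0,$$
and by torsion.

(iii) Put $\xi_k=\eta_k/k$, and define $\omega',\omega''$ by \eqref{tree} with $r$ in place of $p$. Then
$$\Delta o=o\otimes o,\qquad \Delta r(z)=r'(\omega'),\qquad \Delta\xi(z)=\xi'(\omega')+\xi''(\omega'').$$
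\end{propB}

\begin{proof}
Freeness follows from Lemmas \ref{E}, \ref{dual} and \ref{coh}. So $(B^\pm,\partial)$ is a direct sum of complexes $\Z$ and $\Z\xrightarrow{2}\Z$, which proves (i).

By Lemmas \ref{coh} and \ref{cycles}, $\bar A$ is, up to sign, the generating series of the values of a cohomology class on the monomials. The possible $\bar A$ form a direct summand, so the monomials span $\cH^+$. A linear form on monomials kills the multiples of $r(z)\eta(z)$ exactly when its series vanishes at $w_1=t_1$. For $h=1$, it kills the multiples of $o\eta_1$ exactly when its series is divisible by $w_1^3$. These are the conditions of Lemma \ref{coh}, which proves (ii).

The formula for $\Delta r$ is the image of \eqref{tree} under $\nu_0$. Next, $\Delta p_k/k$ is the sum over unrooted bicoloured plane trees, each weighted by $1/|\mathrm{Aut}|$. Applying a derivation marks a vertex, and the trees with a marked black vertex of degree $j$ are counted by $(\omega')^j/j$. The same holds for white vertices, which gives the formula for $\Delta\xi$.
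\end{proof}

\section*{C. The matching complex}

\subsection*{C.1}
Take the exterior algebra over $\Q$ on the edges of the complete graph on $\{1,\dots,n\}$. Let $C_n$ be its quotient by the products of two edges with a common vertex. Let $\delta$ be left multiplication by the sum of all edges. Then $(C_n,\delta)$ is the augmented cochain complex of the matching complex, whose homology was computed by Bouc \cite{Bo}. It is a sum of lines $C_\iota$, indexed by the $\iota\in S_n$ with $\iota^2=1$.

Filter $\End C_n$ by giving $\Hom(C_\iota,C_\kappa)$ the degree $|\iota\kappa|$. Then $\delta$ has degree $1$, and the graded commutator with $\delta$ is a differential on $\Gr\End C_n$. Let $A_n^+$ and $A_n^-$ be the parts on which $S_n$ acts trivially and by the sign. Thus
$$A_n^+=\Gr\End_{S_n}(C_n),$$
and for $n\ge2$ the sum $A_n^+\oplus A_n^-$ is the corresponding algebra for the alternating group. A permutation $\sigma$ acts on $C_n$ with degree at most $2|\sigma|$. So there is a ring homomorphism $\Gr_*Z_n\to H^{2*}(A_n^+)$.

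\subsection*{C.2}
We describe $\cA=\bigoplus_n(A_n^+)^*$. For ordered matchings $\iota=a_1\cdots a_i$ and $\kappa=b_1\cdots b_j$, write the matrix coefficient from $\iota$ to $\kappa$ as the exterior monomial
$$[\iota,\kappa]=a_1\cdots a_i\,b_j^*\cdots b_1^* .$$
These span $\cA$, modulo relabelling of the $n$ vertices. Disjoint union makes $\cA$ a graded commutative algebra. Composition is dual to
$$\Delta[\iota,\kappa]=\sum_{|\iota\mu|+|\mu\kappa|=|\iota\kappa|}[\iota,\mu]\otimes[\mu,\kappa].$$
Up to a sign depending on the degree, the transposed differential is the part of degree $-1$ of $\sum_b\partial/\partial b^*-\sum_aa\wedge$. Call it $D$. It is a coderivation, because removing an edge from $\mu$ in the first factor cancels adding one in the second.

The components of the graph $\iota\cup\kappa$ are alternating paths and cycles, a common edge being a cycle of length $2$. We have
$$|\iota\kappa|=n-\#\text{paths}-2\,\#\text{cycles}.$$
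So $D$ either removes an edge of $\kappa$ from a path, or closes a path by an edge of $\iota$. In particular $D$ is a derivation. By minimality, each $\mu$ in the sum defining $\Delta$ preserves the components. As $\Delta$ inserts the even element $\mu^*\otimes\mu$, it is multiplicative.

With edges listed consecutively, the connected graphs are
\begin{align*}
\phi_j&=a_1b_1^*\cdots a_jb_j^*&&\text{(path with $2j+1$ vertices, $j\ge0$),}\\
\xi_k&=a_1b_1^*\cdots b_{k-1}^*a_k&&\text{(path with $2k$ vertices),}\\
\zeta_k&=b_1^*a_1\cdots a_{k-1}b_k^*&&\text{(path with $2k$ vertices),}\\
r_k&=a_1b_1^*\cdots a_kb_k^*&&\text{(cycle with $2k$ vertices).}
\end{align*}
The names anticipate Proposition C. A reflection multiplies each of the last three by $(-1)^{k-1}$, and the rotations of a cycle act trivially. So $\cA$ is the free graded commutative algebra on the $\phi_j$ and on the $\xi_k,\zeta_k,r_k$ with $k$ odd. Reversing $2j$ letters gives the sign $(-1)^j$, so
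$$D\phi(z)=-\xi(z)\phi(z),\qquad D\zeta(z)=z\phi(z)\phi(-z)-r(z),\qquad D\xi=Dr=0 .$$
Here $D\xi_k=0$ because each of its terms has a factor $\xi_i$ with $i$ even.

Let $J$ be the ideal generated by the $\zeta_k$ and the $D\zeta_k$. We may take $D\zeta_k$ as a generator in place of $r_k$. Hence the projection of $\cA$ onto
$$\cK=\cA/J=\Q[\phi_0,\phi_1,\dots]\otimes{\textstyle\bigwedge}(\xi_1,\xi_3,\dots)$$
is a quasi-isomorphism. In $\cK$ we have $r(z)=z\phi(z)\phi(-z)$.

Call $|\iota|-|\kappa|$ the \emph{charge} of $[\iota,\kappa]$. The coproduct preserves total charge, and the $\zeta_k$ are the only generators of negative charge. So every term of $\Delta\zeta_k$ contains some $\zeta_i$. It follows that $J$ is a coideal and that $\cK$ is a differential bialgebra.

\begin{lemma}\label{cop}
In $\cK$ we have $\Delta\phi(z)=\phi'(\omega')\,\phi''(\omega'')$, with $\omega',\omega''$ as in Proposition B. The formulas of Proposition B(iii) for $\Delta r$ and $\Delta\xi$ hold in $\cK$.
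\end{lemma}

\begin{proof}
Let $[\iota,\kappa]=\phi_j$. A term $\mu$ survives in $\cK\otimes\cK$ only if both factors have charge zero. Then $\mu$ has a single fixed point, which we call $0$.

Put $\sigma=\iota\mu$ and $\tau=\mu\kappa$. This is a minimal factorization of the long cycle $\iota\kappa$, hence a plane tree with $2j+1$ edges. Conjugation by $\mu$ inverts $\sigma$ and $\tau$. So $\mu$ is a reflection of the tree which fixes only the edge $0$. The cycles at the black and white ends of that edge have the form
$$(0,u_1,\dots,u_s,\mu u_s,\dots,\mu u_1),\qquad (0,\mu v_t,\dots,\mu v_1,v_1,\dots,v_t).$$
Thus $\mu$ gives two sequences of branches, starting with the $u_i$ and with the $v_i$. Conversely, any two sequences of branches with $j$ edges in all give a tree with such a reflection. Then $\sigma\mu$ and $\mu\tau$ are involutions whose product is a long cycle, so this pair is isomorphic to $(\iota,\kappa)$ in exactly one way. We therefore have a bijection. Up to sign, $[\iota,\mu]$ is $\phi_s$ times one factor $r_k$ for each black vertex of degree $k$ in the branches. The same holds for $[\mu,\kappa]$, with $\phi_t$ and the white vertices.

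To check the sign, let $I$ be the set of the $j$ edges of the branches. Both $\sigma^{-1}I$ and $\tau I$ lie in $I\cup\{0\}$. So each of $\mu$, $\iota=\mu\sigma^{-1}$ and $\kappa=\mu\tau$ maps $I$ into its complement. Hence $I$ contains exactly one end of each edge of these three matchings. Order all three by one ordering of $I$. Each of $[\iota,\kappa]$, $[\iota,\mu]$, $[\mu,\kappa]$ then has the form $\prod_{u\in I}a_ub_u^*$, where $a_u,b_u$ are the two edges at $u$. This is the product of the standard monomials of the components, so the sign is $+$. The formula for $\Delta\phi$ follows.

The series $\omega',\omega''$ are odd in $z$. Hence
$$\Delta r(z)=z\,\frac{r'(\omega')}{\omega'}\,\frac{r''(\omega'')}{\omega''}=r'(\omega').$$
Their coefficients are cycles. So applying $D$ to $\Delta\phi$ gives $\Delta\xi\cdot\Delta\phi=(\xi'(\omega')+\xi''(\omega''))\Delta\phi$. We may cancel $\Delta\phi$, whose constant term $\phi_0\otimes\phi_0$ is not a zero divisor.
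\end{proof}

\begin{propC}
(i) The assignment $o\mapsto\phi_0$, $r_k\mapsto r_k$, $\eta_k\mapsto k\xi_k$ is an isomorphism of bialgebras $\cH^+\otimes\Q\to H(\cA,D)$.

(ii) The space $A_n^-$ has a basis indexed by the partitions $\lambda$ of $n$ into distinct odd parts, in degrees $n-l(\lambda)$. Its differential is zero. For $n\ge2$ it is annihilated on both sides by the elements of $A_n^\pm$ of positive degree.
\end{propC}

\begin{proof}
In $\cK$ we have $r_1=\phi_0^2$ and
$$D\phi_1=-\xi_1\phi_0,\qquad D\Bigl(\frac{d\phi}{dz}(z)\,\phi(-z)\Bigr)=-\frac{d\xi}{dz}(z)\,\frac{r(z)}z .$$
So the map in (i) is well defined, by Proposition B(ii).

Encode a linear form on $\cK$ by its values $A(w;z)$ on $\xi(w_1)\cdots\xi(w_b)\phi(z_1)\cdots\phi(z_\ell)$. Up to signs, the dual of $\cK$ becomes the sum of the Koszul complexes $K_{\bullet,\ell}\otimes\Q$ with $\chi_k=\sum_iz_i^k$. Lemma \ref{koszul} applies, since
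$$\varepsilon^{\rm odd}=\varepsilon^{\rm ev}\tanh\Bigl(\sum_{k\text{ odd}}\chi_kt^k/k\Bigr).$$
It shows that the homology of $\cK$ has the same dimensions as in Lemma \ref{coh}. It also shows that a cohomology class is determined by $\bar A$, that is, by its values on the monomials in $\phi_0,r_k,\xi_k$. So our map is surjective, hence bijective. It respects $\Delta$ by Lemma \ref{cop}.

For (ii), a graph contributes to $A_n^-$ exactly when each of its automorphisms acts on its monomial by its sign as a permutation. The reflection of a component with $2k$ vertices has sign $(-1)^k$ and acts by $(-1)^{k-1}$. The exchange of two equal odd paths has sign $-1$ and acts trivially. So only unions of distinct odd paths remain. Their degrees are even, so the differential vanishes.

For such a graph, $|\iota\kappa|=2|\iota|=2|\kappa|$. The degree of a matrix entry of an element of $A_n^-$ is therefore determined by its row, and also by its column. Multiplication by an element of $A_n^+$ of positive degree preserves $A_n^-$, raises the degree, and keeps either the rows or the columns. So it gives zero. Finally $l(\lambda)^2\le n$, so for $n\ge2$ the degrees in $A_n^-$ are at least $n/2$. Since $A_n^+$ vanishes in degrees $\ge n$, we get $A_n^-A_n^-=0$.
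\end{proof}

\section*{D. Theorem and question}

\subsection*{D.1}
Let $n\ge2$ and put $R_n^\pm=\Hom(\cH_n^\pm,\Z)$. We make $R_n^+\oplus R_n^-$ a ring as follows. The product on $R_n^+$ is dual to the explicit coproduct of Proposition B. The product of $R_n^-$ with any element of positive degree is zero.

Define derivations $d^\pm$ of $\cP/2=\F_2[p_1,p_2,\dots]$ by
$$d^+p(z)=p^{\rm ev}(z)\,p(z),\qquad d^-p(z)=p(z)^2 .$$
For a monomial $\gamma$ in the generators of $\cH^+$, let $\tilde\gamma\in\cP$ be obtained by $o\mapsto p_1$, $r_k\mapsto p_k^2$, $\eta_k\mapsto p_{2k}$. For a basis element $\gamma=q_\lambda$ of $\cH^-$, put $\tilde\gamma=p_\lambda$. Recall that $\Gr Z_n=\Hom(\cP_n,\Z)$. Call a pair $(\alpha,\beta)\in R_n^\pm\times\Gr Z_n$ \emph{compatible} if
$$\beta\circ d^\pm\equiv0\quad\text{and}\quad\alpha(\gamma)\equiv\beta(\tilde\gamma)\ \text{ for all such }\gamma\pmod 2 .$$
Pairs are multiplied componentwise.

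\begin{theorem}
(i) The total Chow--Witt ring $\bigoplus_\pm\CW^*(X_n)^\pm$ is isomorphic to the ring of compatible pairs.

(ii) The ring $\bigoplus_\pm H^*(Y_n,\Z^\pm)$ is isomorphic to the ring of compatible pairs with $\beta$ taken in $(\Gr Z_n)/2$. In particular it has no odd torsion and no element of order $4$.

(iii) There are graded isomorphisms $H^*(Y_n,\Q^\pm)\simeq H^*(A_n^\pm)$ which respect all products. They carry the restriction $H^{2*}(X_n(\C))\to H^{2*}(Y_n,\Q)$ to the map $\Gr_*Z_n\to H^{2*}(A_n^+)$ of C.1. Consequently
$$\CW^*(X_n)^+\otimes\Q\ \simeq\ (\Gr Z_n\otimes\Q)\times H^*\bigl(\Gr\End_{S_n}(C_n),[\delta,\cdot\,]\bigr),$$
where the first factor is the ring of Vasserot's theorem.
\end{theorem}

\begin{proof}
By Proposition B and Lemma \ref{tw}, $R_n^+\oplus R_n^-$ is the total cohomology ring modulo torsion.

By \eqref{diff} we have $B^\pm/2=\bigoplus_nH_*(Y_n,\F_2)$. By Proposition A(ii), the real class of $\overline X_\lambda$ takes the value $1$ on the words which are orderings of $\lambda$, and $0$ on the others. So the isomorphism $B^\pm/2\simeq\cP/2$ given by Proposition A(iii) sends $q_{k_1}\cdots q_{k_L}$ to $p_{k_1}\cdots p_{k_L}$. Under it, $\partial/2$ reduces to $d^\pm$ by \eqref{diff}, and the word representing $\gamma$ reduces to $\tilde\gamma$ by Lemma \ref{cycles}.

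Now split $(B^\pm,\partial)$ into complexes $\Z$ and $\Z\xrightarrow2\Z$, as in Proposition B(i). This shows that an integral cohomology class is determined by its image $\alpha$ modulo torsion and its reduction $\beta$ modulo $2$. It also shows that a pair occurs exactly when $\beta$ kills the image of $\partial/2$ and agrees with $\alpha$ modulo $2$ on cycles. This proves (ii). Part (i) follows by Proposition A(iii).

The isomorphisms in (iii) are dual to Proposition C, together with Lemma \ref{tw}. The convention for dualizing a coproduct does not matter: the possible products differ by $(-1)^{ij}$ in degrees $i,j$, and rescaling degree $j$ by $(-1)^{j(j-1)/2}$ removes this sign.

It remains to compare the two maps from $\Gr Z_n$. Their transposes take values in $\cP\otimes\Q$. The geometric one is multiplicative. By the definition of $\nu$, it is given by
\begin{equation}\label{res}
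o\mapsto p_1,\qquad\eta_k\mapsto0,\qquad r_k\mapsto\sum(-1)^{|\tau|}p_\sigma p_\tau,
\end{equation}
the sum being over the minimal factorizations of a $k$-cycle. It is nonzero only in degrees divisible by $4$, where the rescaling above is trivial.

The algebraic one sends $[\iota,\kappa]$ to $\sum\pm p_g$. Here $g$ runs over the permutations which carry the ordered matching $\iota$ to $\pm\kappa$ and satisfy $2|g|=|\iota\kappa|$. For such $g$ the factorization $\kappa\iota=g\cdot\iota g^{-1}\iota$ is minimal, so $g$ preserves the cycles of $\kappa\iota$. Hence this map is also multiplicative. It sends $\phi_0$ to $p_1$ and $\xi_k$ to $0$. For $r_k$, label the edges $a_i=\{i,\bar\imath\}$ and $b_i=\{i,\overline{i+1}\}$ with $i\in\Z/k$. Then $g$ is a pair $(g_1,g_2)\in S_k\times S_k$ such that $g_2g_1^{-1}$ is a minimal factorization of the long cycle, and the sign is that of $g_1$. This is \eqref{res}.
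\end{proof}

\noindent\textbf{Remarks.}
(1) In Lemma \ref{coh}, a polynomial of degree $j$ gives a class of degree $2j-b$ on $Y_{2j+\ell}$. So the ranks of the rings $R_n^+$ are given by
$$\sum_{n,i}\dim H^i(Y_n,\Q)\,q^nt^i=\sum_{\ell\ge0}q^\ell\,\frac{\prod_{k>\ell,\ k\text{ odd}}(1+q^{2k}t^{2k-1})}{\prod_{1\le i\le\ell/2}(1-q^{4i}t^{4i})}.$$

(2) By Proposition B, the elements of $R_n^+$ which kill all multiples of the $\eta_k$ form a subring. It is isomorphic, with degrees doubled, to the subring of $\Gr Z_{\lfloor n/2\rfloor}$ spanned by the classes of odd order. Compare the work of Tysse and Wang \cite{TW} on the centres of spin symmetric group algebras.

(3) The statement on torsion is analogous to the theorem of \cite{HMW} for real flag manifolds of type $A$.

\subsection*{D.2}
We have not treated Chow--Witt rings over fields other than $\R$, nor real forms of other symplectic resolutions. For the latter, let $G\subset Sp_{2n}(\C)$ be a finite group stable under complex conjugation. Let $M\to\C^{2n}/G$ be a crepant resolution defined over $\R$. The group $G$ acts by twisted conjugation on $\mathcal I=\{g\in G: g\bar g=1\}$. This action preserves the distance $\frac12\operatorname{rank}(g-h)$, which filters the endomorphisms of any sum of lines indexed by $\mathcal I$.

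\begin{question}
Is there a $G$-equivariant sum of lines $C=\bigoplus_{g\in\mathcal I}C_g$, and an element $\delta\in\Gr_1\End_G(C)$ with central square, such that $H^*(M(\R),\C)$ is isomorphic as a graded ring to $H^*(\Gr\End_G(C),[\delta,\cdot\,])$?
\end{question}

The theorem gives a positive answer for the Hilbert scheme. Suppose instead that $M$ is a complex resolution of $V/H$, viewed as a real variety by Weil restriction. Then one can take $C=\C[H]$ and $\delta=0$, and $\End_G(C)$ is the centre of $\C[H]$. In that case the statement is Vasserot's conjecture, proved in \cite{GK}.

\begin{thebibliography}{99}
\bibitem{Ba} T. J. Baird, \emph{Cohomology of fixed point sets of anti-symplectic involutions in the Hilbert scheme of points on a surface}, arXiv:2311.16287.
\bibitem{BS} C. Bonnaf\'e, P. Shan, \emph{On the cohomology of Calogero--Moser spaces}, Int. Math. Res. Not. (2020).
\bibitem{BH} A. Borel, A. Haefliger, \emph{La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France 89 (1961).
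\bibitem{Bo} S. Bouc, \emph{Homologie de certains ensembles de $2$-sous-groupes des groupes sym\'etriques}, J. Algebra 150 (1992).
\bibitem{CN} T.-H. Chen, D. Nadler, \emph{Real and symmetric matrices}, arXiv:2006.10279.
\bibitem{CV} A. Conca, G. Valla, \emph{Canonical Hilbert--Burch matrices for ideals of $k[x,y]$}, Michigan Math. J. 57 (2008).
\bibitem{ES} G. Ellingsrud, S. A. Str\o mme, \emph{On the homology of the Hilbert scheme of points in the plane}, Invent. Math. 87 (1987).
\bibitem{F} D. B. Fuks, \emph{Cohomology of the braid group mod $2$}, Funct. Anal. Appl. 4 (1970).
\bibitem{GK} V. Ginzburg, D. Kaledin, \emph{Poisson deformations of symplectic quotient singularities}, Adv. Math. 186 (2004).
\bibitem{GJ} I. P. Goulden, D. M. Jackson, \emph{The combinatorial relationship between trees, cacti and certain connection coefficients for the symmetric group}, European J. Combin. 13 (1992).
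\bibitem{HW} J. Hornbostel, M. Wendt, \emph{Chow--Witt rings of classifying spaces for symplectic and special linear groups}, J. Topol. 12 (2019).
\bibitem{HWXZ} J. Hornbostel, M. Wendt, H. Xie, M. Zibrowius, \emph{The real cycle class map}, Ann. K-Theory 6 (2021).
\bibitem{HMW} T. Hudson, \'A. K. Matszangosz, M. Wendt, \emph{Chow--Witt rings and topology of flag varieties}, J. Topol. 17 (2024).
\bibitem{KMS} M. Kashiwara, T. Miwa, E. Stern, \emph{Decomposition of $q$-deformed Fock spaces}, Selecta Math. 1 (1995).
\bibitem{KR} V. Kharlamov, R. R\u asdeaconu, \emph{On the Smith--Thom deficiency of Hilbert squares}, arXiv:2310.19120.
\bibitem{LS} M. Lehn, C. Sorger, \emph{Symmetric groups and the cup product on the cohomology of Hilbert schemes}, Duke Math. J. 110 (2001).
\bibitem{M} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford, 1995.
\bibitem{N} H. Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, Amer. Math. Soc., 1999.
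\bibitem{TW} J. Tysse, W. Wang, \emph{The centers of spin symmetric group algebras and Catalan numbers}, J. Algebraic Combin. 29 (2009).
\bibitem{Va} F. V. Vainshtein, \emph{Cohomologies of braid groups}, Funct. Anal. Appl. 12 (1978).
\bibitem{V} E. Vasserot, \emph{Sur l'anneau de cohomologie du sch\'ema de Hilbert de $\C^2$}, C. R. Acad. Sci. Paris 332 (2001).
\bibitem{W} G. Wilson, \emph{Collisions of Calogero--Moser particles and an adelic Grassmannian}, Invent. Math. 133 (1998).
\end{thebibliography}
\end{document}
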